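# The injection-distance theorem by a parity check and a row splice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva and Kschischang proved that a code for noncoherent network coding corrects $t$ packet errors under rank deficiency $\rho$ if and only if its minimum injection distance exceeds $2t+\rho$. We give a half-page proof of the full theorem, using only rank–nullity and Gaussian elimination. For one direction, multiply by a parity-check matrix. For the other, align the rows of two codewords, delete $\rho$ rows, and splice what remains. The proof also shows that the adversary does not need to control the error transfer matrix.

## 1. The theorem

Matrices are over an arbitrary field, and $\langle X\rangle$ denotes the row space of $X$. Fix integers $n,N,m\ge1$ and $t,\rho\ge0$. An *output* of an $n\times m$ matrix $X$ is any $N\times m$ matrix

$$
Y=AX+DZ,\qquad \operatorname{rank}A\ge n-\rho, \tag{1}
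$$

where $A$ is $N\times n$, $D$ is $N\times t$, and $Z$ is $t\times m$. An adversary chooses all three. We assume $N\ge n-\rho$, since otherwise no admissible $A$ exists.

A code $\mathcal C$ is a set of $n\times m$ matrices. It *corrects $t$ packet errors under rank deficiency $\rho$* if no two distinct codewords have a common output. Equivalently, some decoder always recovers the transmitted codeword. This is the model of [1, Sections III and V].

The *injection distance* between two subspaces is

$$
d_I(U,U')=\max\{\dim U,\dim U'\}-\dim(U\cap U').
$$

Let $d_I(\mathcal C)$ be the minimum of $d_I(\langle X\rangle,\langle X'\rangle)$ over distinct $X,X'\in\mathcal C$.

**Theorem 1** (Silva and Kschischang [1, Theorem 20]). *Two $n\times m$ matrices $X,X'$ have a common output if and only if*

$$
d_I(\langle X\rangle,\langle X'\rangle)\le 2t+\rho .
$$

*Hence $\mathcal C$ corrects $t$ packet errors under rank deficiency $\rho$ if and only if $d_I(\mathcal C)>2t+\rho$.*

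The codewords may have different ranks, and $N$ may be smaller than $n$. In [1] the theorem is derived for codes whose codewords have distinct row spaces. For those codes, $d_I(\mathcal C)$ is the quantity written there as $d_I(\langle\mathcal C\rangle)$.

## 2. Previous work and what is new

Kötter and Kschischang [2] introduced subspace codes for network error control, with the subspace distance $d_S$. Silva, Kschischang and Kötter [3, Theorem 1] proved that $d_S(\mathcal C)/2>2t+\rho$ is sufficient for correction. This agrees with Theorem 1 for constant-dimension codes, but is more restrictive in general.

The exact criterion is due to [1]. Its coherent analogue, in which the receiver knows $A$, appears in [4, Theorem 2], and a multishot extension appears in [5, Theorem 2]. Chen and Yeung [6] recently developed a general theory of correction and detection distances. In their rank-metric examples the transfer matrices are fixed.

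The simplest earlier proof of Theorem 1 that I know is the original one. It has three stages.

1. It develops a theory of discrepancy functions and their induced distances. For a "normal" discrepancy, the induced distance determines the correction capability [1, Propositions 1–2, Theorem 3].
2. It shows that the discrepancy of channel (1) is normal, by splitting a full-rank decomposition [1, Lemma 4, Theorems 13–14].
3. It computes the induced distance by minimizing $\operatorname{rank}(BY-AX)$ under rank constraints on $A$ and $B$ [1, Lemma 15, Proposition 18, Corollary 19]. The lower bound imports [3, Proposition 2]. The upper bound constructs both minimizers as products of full-rank matrices through enlarged intermediate spaces.

**What is new** is a proof that needs none of these stages. It rests on one observation: *after invertible row operations, two matrices at injection distance $d$ differ in only $d$ rows.* The converse then becomes the classical argument for errors and erasures in the Hamming metric, with rows as symbols. The proof also gives an exact criterion when the error transfer matrix is fixed in advance (Corollary 2), which I have not seen stated.

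The individual ingredients are familiar. A basis extending a basis of the intersection is also used in [1, Appendix B]. The plan of erasing $\rho$ dimensions and sharing the rest between two errors is used for the coherent channel in [4]. The parity check is the usual syndrome argument, and it does the job of [3, Proposition 2]. No result from these papers is assumed below.

## 3. Proof of Theorem 1

Put $U=\langle X\rangle$, $U'=\langle X'\rangle$, $W=U\cap U'$ and $d=d_I(U,U')$. By symmetry, assume $\dim U\ge\dim U'$, so that

$$
d=\dim U-\dim W .
$$

A range of row indices always refers to those rows in the range that exist.

**A common output forces $d\le 2t+\rho$.** Let $H$ be a parity-check matrix for $U'$, so that $vH=0$ exactly when $v\in U'$. Then $X'H=0$. Also $\operatorname{rank}XH=d$, because the map $v\mapsto vH$ on $U$ has kernel $W$. If $AX+DZ=A'X'+D'Z'$ is a common output, then

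$$
A\,XH=(D'Z'-DZ)H. \tag{2}
$$

The left side has rank at least $d-\rho$, since $\dim\ker A\le\rho$. The right side has rank at most $2t$. So $d\le2t+\rho$.

**If $d\le 2t+\rho$, there is a common output.**

*Align.* Fix a basis of $W$. Each of $U$ and $U'$ is spanned by this basis and $d$ further vectors, some possibly zero. For each space, list the $d$ further vectors, then the basis of $W$, then zero rows up to a total of $n$. This fits because $d+\dim W=\dim U\le n$. Matrices of the same size and row space are row equivalent, so the two lists are $PX$ and $P'X'$ for some invertible $P,P'$. They agree after row $d$.

*Delete.* Form $A$ from $P$, and $A'$ from $P'$, by deleting the first $\rho$ rows and appending zero rows up to a total of $N$. Both have rank at least $n-\rho$. Since $d-\rho\le2t$, the matrices $AX$ and $A'X'$ agree after row $2t$.

*Splice.* Let $Y$ take its first $t$ rows from $AX$ and its remaining rows from $A'X'$. Then $Y$ differs from $A'X'$ only in rows $1,\dots,t$, and from $AX$ only in rows $t+1,\dots,2t$. Changing at most $t$ rows is an error of the form $DZ$, where each column of $D$ is a unit vector or zero. So $Y$ is an output of both $X$ and $X'$.

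The statement about codes follows by applying this equivalence to each pair of distinct codewords. ∎

**Example.** Take $n=4$, $N=3$ and $t=\rho=1$. Let $U=\langle u_1,u_2,u_3,w\rangle$ and $U'=\langle v_1,v_2,w\rangle$, where the six vectors are independent. Then $d=3$, and the construction gives

$$
PX=\begin{bmatrix}u_1\\u_2\\u_3\\w\end{bmatrix},\quad
P'X'=\begin{bmatrix}v_1\\v_2\\0\\w\end{bmatrix},\quad
AX=\begin{bmatrix}u_2\\u_3\\w\end{bmatrix},\quad
A'X'=\begin{bmatrix}v_2\\0\\w\end{bmatrix},\quad
Y=\begin{bmatrix}u_2\\0\\w\end{bmatrix}.
$$

## 4. Two by-products

The proof of Theorem 1 is complete and does not depend on this section.

### 4.1 A fixed error transfer matrix

The adversary of [1] chooses $D$ freely. The adversary in Section 3 only overwrites $t$ received packets. More generally, we can fix in advance how link errors reach the receiver, while still letting the adversary choose $A$.

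**Corollary 2.** *Fix an $N\times\ell$ matrix $F$. Replace (1) by $Y=AX+FZ$, where $\operatorname{rank}A\ge n-\rho$ and the $\ell\times m$ matrix $Z$ has at most $t$ nonzero rows. Then $X$ and $X'$ have a common output if and only if*

$$
d_I(\langle X\rangle,\langle X'\rangle)\le\rho+\min\{2t,\operatorname{rank}F\}.
$$

*In particular, Theorem 1 holds unchanged for every fixed $F$ of rank at least $2t$.*

*Proof.* Keep the notation of Section 3 and put $s=\min\{2t,\operatorname{rank}F\}$. For a common output, the right side of (2) becomes $F(Z'-Z)H$, which has rank at most $s$. Hence $d\le\rho+s$.

Conversely, suppose $d\le\rho+s$. Aligning and deleting gives admissible $A,A'$ such that $AX-A'X'$ vanishes after row $s$. Choose an invertible $N\times N$ matrix $G$ whose first $s$ columns are independent columns of $F$. Then

$$
G(AX-A'X')=FZ_0
$$

for some $Z_0$ with at most $s\le2t$ nonzero rows. Write $Z_0=Z'-Z$, where each of $Z,Z'$ has at most $t$ nonzero rows. Then $(GA)X+FZ=(GA')X'+FZ'$ is a common output. ∎

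### 4.2 The rank formula and the decoder

Section 3 bypasses the rank minimization of [1, Lemma 15]. That lemma also gives the explicit decoding rule of [1], so we show that the same method recovers it in full.

**Proposition 3** ([1, Lemma 15]). *Let $X$ be $n\times m$, let $Y$ be $N\times m$, and put $k=\dim(\langle X\rangle\cap\langle Y\rangle)$. Let $\rho,\sigma,L$ be nonnegative integers with $L\ge\max\{n-\rho,N-\sigma\}$. Over all $L\times n$ matrices $A$ of rank at least $n-\rho$ and all $L\times N$ matrices $B$ of rank at least $N-\sigma$, the minimum of $\operatorname{rank}(BY-AX)$ is*

$$
j=\max\{0,\ \operatorname{rank}X-k-\rho,\ \operatorname{rank}Y-k-\sigma\}.
$$

*Proof.* If $H$ is a parity-check matrix for $\langle Y\rangle$, then $(BY-AX)H=-AXH$ has rank at least $\operatorname{rank}X-k-\rho$. This and the symmetric bound give $\operatorname{rank}(BY-AX)\ge j$.

For the reverse inequality, put $r=\min\{k+j,L\}$. Choose an invertible $P$ such that $PX$ lists a fixed basis of the intersection, then vectors completing it to a basis of $\langle X\rangle$, then zero rows. Delete rows $r+1,\dots,r+\rho$ of $P$. At most $\max\{r,n-\rho\}\le L$ rows remain, so appending zero rows gives an admissible $A$.

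Both $k+j+\rho$ and $L+\rho$ are at least $\operatorname{rank}X$. Thus $r+\rho\ge\operatorname{rank}X$, and $AX$ vanishes after row $r$.

Construct $B$ from $Y$ and $\sigma$ in the same way, using the same basis of the intersection. Then $AX$ and $BY$ agree in their first $\min\{k,r\}$ rows, and both vanish after row $r\le k+j$. They therefore differ in at most $j$ rows. ∎

Take $\sigma=0$ and $L=N$. Then $B$ is invertible, and $\operatorname{rank}(BY-AX)=\operatorname{rank}(Y-B^{-1}AX)$. The products $DZ$ in (1) are exactly the matrices of rank at most $t$. So the least number of error packets that can turn $X$ into $Y$ is

$$
\Delta_\rho(X,Y)=\max\{\operatorname{rank}X-\rho,\ \operatorname{rank}Y\}-\dim(\langle X\rangle\cap\langle Y\rangle),
$$

which is [1, Theorem 16]. If $d_I(\mathcal C)>2t+\rho$, Theorem 1 shows that the transmitted codeword is the only $X\in\mathcal C$ with $\Delta_\rho(X,Y)\le t$. Minimizing $\Delta_\rho(X,Y)$ over the code therefore always decodes correctly.
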